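\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,stmaryrd,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\yy}{\mathfrak{y}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\ps}[1]{\llbracket {#1} \rrbracket}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
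\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Tight closure of products without F-injectivity or normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Stefani and Smirnov proved that an excellent F-injective normal local ring is F-rational if and only if tight closure commutes with products of nested parameter ideals. We show that F-injectivity is not needed, and that one sufficiently deep pair of ideals is enough. Normality can be dropped as well in depth at least three, but not in depth two. We also prove that tight closure commutes with squares of $\m$-primary ideals in an excellent normal local ring exactly when the ring is weakly F-regular, which answers a question of the same authors.
\end{abstract}
\maketitle

\section{Introduction}

A rational surface singularity can be recognized from the way its integrally closed ideals multiply. One direction of this statement is due to Lipman, who extended Zariski's theory for regular rings, and the other to Cutkosky.

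\begin{theorem}[{\cite[Theorem 7.1]{Lipman}, \cite[Theorem 1]{Cutkosky}}]\label{thm LC}
For a two-dimensional analytically normal local domain $(R,\m)$ with algebraically closed residue field, the following are equivalent:
\begin{enumerate}
\item $R$ has a rational singularity;
\item products of integrally closed ideals are integrally closed;
\item squares of integrally closed $\m$-primary ideals are integrally closed.
\end{enumerate}
\end{theorem}

In characteristic $p>0$, De Stefani and Smirnov found a counterpart for tight closure which holds in every dimension.

\begin{theorem}[{\cite[Theorem 3.9]{DS}}]\label{thm DS}
An excellent F-injective normal local domain is F-rational if and only if $(\q_1\q_2)^*=\q_1^*\q_2^*$ for all parameter ideals $\q_1\subseteq \q_2$.
\end{theorem}

Theorem \ref{thm LC} has no hypothesis corresponding to F-injectivity. In \cite{DS} that hypothesis can be traded for a condition on Frobenius closures which implies it, and it enters the proof in an essential way: after localizing, it makes $\q^*/\q$ a vector space. Our main result removes it. It also describes what the product formula says about a ring that is not assumed to be normal, or even reduced or equidimensional.

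\begin{theoremx}[see Theorem \ref{thm main}]\label{A}
Let $(R,\m)$ be an excellent local ring of characteristic $p>0$.
\begin{enumerate}
\item If $(\q\q^{[p]})^*=\q^*(\q^{[p]})^*$ for every $\m$-primary parameter ideal $\q$, then $R$ is reduced, its normalization is F-rational, and its non-normal locus has dimension at most one.
\item Suppose that $R$ is normal or that $\depth R\geq 3$. Then $R$ is F-rational if and only if $(\q_1\q_2)^*=\q_1^*\q_2^*$ for all parameter ideals $\q_1\subseteq\q_2$.
\end{enumerate}
\end{theoremx}

Both numerical bounds are optimal. In every dimension $d\geq 2$ there are rings of depth two, with one-dimensional non-normal locus, in which $(IJ)^*=I^*J^*$ for all ideals. They can be taken to be domains, or to be F-injective (Example \ref{ex depth two}).

For normal rings the test reduces to one equality, and any pair of ideals that are far enough apart can be used.

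\begin{theoremx}[see Theorem \ref{thm decomposition} and Corollary \ref{cor one pair}]\label{B}
Let $(R,\m)$ be an excellent normal local ring of characteristic $p>0$. There is an integer $N$ such that
\[
\q^*=\q+(\m^\ell\q)^*
\]
for all $\ell\geq 1$ and all parameter ideals $\q\subseteq \m^{\ell+N}$. If moreover $\q$ is $\m$-primary and $J$ is any ideal with $\m^\ell\subseteq J\subseteq\m$, then $R$ is F-rational if and only if $(\q J)^*=\q^*J^*$.
\end{theoremx}

The displayed formula is a uniform version, for deep parameter ideals, of the special tight closure decomposition of Vraciu \cite{Vraciu}, Huneke--Vraciu \cite{HV} and Epstein \cite{Epstein}. Its proof starts from an argument of Huneke and Vraciu with two test elements.

Finally, we turn to condition (3) of Theorem \ref{thm LC}. Brenner, Huneke, Mukundan and Verma showed that an F-rational ring in which tight closure commutes with all products is weakly F-regular \cite[Theorem 3.10]{DS}. De Stefani and Smirnov asked whether commuting with squares might instead characterize F-rationality, for F-injective normal surfaces \cite[Question 4.3]{DS}. The answer is negative, because squares already detect weak F-regularity.

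\begin{theoremx}[see Theorem \ref{thm powers}]\label{C}
Let $(R,\m)$ be an excellent local ring of characteristic $p>0$ which is normal or has depth at least three, and fix $n\geq 2$. Then $R$ is weakly F-regular if and only if $(I^n)^*=(I^*)^n$ for every $\m$-primary ideal $I$.
\end{theoremx}

\section{Background}

All rings are Noetherian of prime characteristic $p$, and $q$ denotes a power of $p$. We write $R^\circ$ for the set of elements lying in no minimal prime of $R$.

\begin{definition}
The \emph{tight closure} $I^*$ of an ideal $I$ consists of the elements $w$ for which there is $c\in R^\circ$ with $cw^q\in I^{[q]}$ for all $q\gg0$. An element $c\in R^\circ$ is a \emph{test element} if $cw^q\in I^{[q]}$ for all $I$, all $w\in I^*$ and all $q\geq1$.
\end{definition}

\begin{definition}
A \emph{parameter ideal} of a local ring is an ideal generated by a part, possibly empty, of a system of parameters. A local ring is \emph{F-rational} if its parameter ideals are tightly closed, and \emph{weakly F-regular} if all its ideals are. A semilocal ring has one of these properties if its localizations at maximal ideals do.
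\end{definition}

We use the elementary properties of tight closure \cite{HH90} without comment. For instance, $I^*J^*\subseteq(IJ)^*$, the ideal $I^*$ can be computed modulo the nilradical, and $I:\delta$ is tightly closed whenever $I$ is. Regular rings are weakly F-regular. In a normal domain principal ideals are tightly closed, and consequently $(\gamma I)^*=\gamma I^*$ for every element $\gamma$.

Now let $(R,\m)$ be an excellent local ring. It is a homomorphic image of a Cohen--Macaulay ring \cite{Kawasaki}, and we have the following results of Hochster and Huneke.

\begin{enumerate}[(F1)]
\item If $R$ is reduced, $c\in R^\circ$ and $R_c$ is regular, then some power of $c$ is a test element for both $R$ and $\widehat R$ \cite[Theorem 6.1]{HH94}.
\item (Colon capturing) If $R$ is a domain and $x_1,\ldots,x_t$ is part of a system of parameters, then $(x_1,\ldots,x_{t-1}):x_t\subseteq (x_1,\ldots,x_{t-1})^*$ \cite[Section 7]{HH90}.
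\item If $R$ is F-rational, then it is normal and Cohen--Macaulay. If $R$ is a domain and one $\m$-primary parameter ideal is tightly closed, then $R$ is F-rational \cite[Theorem 4.2]{HH94}.
\end{enumerate}

In a domain, the test elements together with $0$ form an ideal $\tau(R)$. If $R$ is normal of dimension at least two, then (F1) gives $\dim R/\tau(R)\leq \dim R-2$, so $\m$ contains a regular sequence of two test elements. Another consequence of (F1) is that
\begin{equation}\label{eq completion}
(I\widehat R)^*=I^*\widehat R\quad\text{for every $\m$-primary ideal $I$.}
\end{equation}
Indeed, we may assume that $R$ is reduced. A common test element shows that $(I\widehat R)^*\cap R=I^*$, and $\m\widehat R$-primary ideals are extended from $R$. Weak F-regularity can be checked on $\m$-primary ideals. Hence an excellent normal local ring is F-rational, or weakly F-regular, if and only if its completion is.

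When $R$ is reduced, $S$ will always denote its normalization and $\cc=R:S$ the conductor. The support of the $R$-module $S/R$ is the non-normal locus. Since $\cc$ meets $R^\circ$,
\begin{equation}\label{eq contraction}
I^*=(IS)^*\cap R\quad\text{for every ideal $I\subseteq R$.}
\end{equation}
By excellence, $S\otimes_R\widehat R$ is the normalization of $\widehat R$. If $R$ is complete, then $S$ is a product of complete normal local domains, one for each minimal prime of $R$, and tight closure in $S$ is computed factor by factor. We regard each factor both as a quotient and as an ideal of $S$.

Two more facts will be used repeatedly. First, for a nonzerodivisor $c$ the Artin--Rees lemma gives an integer $a$ with $\m^{k+a}:c\subseteq\m^k$ for all $k\geq0$. Second, regular sequences are quasi-regular: a homogeneous polynomial that vanishes at a regular sequence has its coefficients in the ideal generated by that sequence.

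The next lemma lets us work in complete rings, with ideals that need not be $\m$-primary.

\begin{lemma}\label{lem reduction}
Let $(R,\m)$ be an excellent local ring and $n\geq2$.
\begin{enumerate}
\item If $(\q\q^{[p]})^*=\q^*(\q^{[p]})^*$ for all $\m$-primary parameter ideals of $R$, then the same equality holds for all parameter ideals of $\widehat R$.
\item If $(I^n)^*=(I^*)^n$ for all $\m$-primary ideals of $R$, then the same equality holds for all ideals of $\widehat R$.
\end{enumerate}
In both cases $\widehat R$ is reduced.
\end{lemma}

\begin{proof}
An $\m\widehat R$-primary ideal is extended from an ideal of $R$ with the same number of generators. So by \eqref{eq completion} we may assume that $R$ is complete.

For every proper ideal $I$ we have $\bigcap_j(I+\m^j)^*=I^*$. To see this, pass to $R_{\rm red}$ and take a test element $c$. If $w$ is in the intersection, then $cw^q\in\bigcap_j(I^{[q]}+\m^j)=I^{[q]}$ for all $q$. Chevalley's lemma, applied in $R/I^*$, now shows that for each $k$
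\[
(I+\m^j)^*\subseteq I^*+\m^k\quad\text{for } j\gg0.
\]

For (1), extend the generators of a parameter ideal $\q$ to a full system of parameters by elements $z_1,\ldots,z_s$, and put $\q_j=\q+(z_1^j,\ldots,z_s^j)$. For each $k$ and $j\gg0$,
\[
(\q\q^{[p]})^*\subseteq(\q_j\q_j^{[p]})^*=\q_j^*(\q_j^{[p]})^*\subseteq \q^*(\q^{[p]})^*+\m^k.
\]
Krull's intersection theorem gives the nontrivial inclusion. The proof of (2) is the same, with $I+\m^j$ in place of $\q_j$. Finally, either equality applied to the zero ideal says that the nilradical equals a higher power of itself, so it is zero.
\end{proof}

\section{Products of parameter ideals}

We first record the easy direction. The argument is the one in the proof of \cite[Theorem 3.9]{DS}.

\begin{lemma}\label{lem easy}
Let $R$ be an excellent F-rational local ring, $\q$ a parameter ideal, and $J\supseteq\q$ any ideal. Then $(\q J)^*=\q J^*=\q^*J^*$.
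\end{lemma}

\begin{proof}
By (F3), $\q$ is generated by a regular sequence $x_1,\ldots,x_t$. Let $w\in(\q J)^*\subseteq\q^*=\q$, and write $w=\sum a_ix_i$. For a test element $c$ we have $\sum ca_i^qx_i^q\in\q^{[q]}J^{[q]}$, whence $ca_i^q\in J^{[q]}+\q^{[q]}=J^{[q]}$ for all $q$. Thus $a_i\in J^*$.
\end{proof}

The following lemma and its proof are adapted from Huneke and Vraciu \cite[Lemma 2.3]{HV}, who treat the Frobenius powers of a fixed ideal. What matters for us is that the constants do not depend on the ideal.

\begin{lemma}\label{lem HV}
Let $(R,\m)$ be an excellent normal local ring of dimension at least two. There are a test element $c$ and an integer $a$ with the following property. If $I=(f_1,\ldots,f_r)$ and every relation $\sum g_if_i=0$ has all its coefficients $g_i$ in $\m^{k+a}$, then
\[
cI^*\subseteq cI+\m^kI.
\]
\end{lemma}

\begin{proof}
Take a regular sequence of test elements $c,c'$, and take $a$ such that $\m^{k+a}\cap(c,c')\subseteq\m^k(c,c')$ for all $k\geq0$. Given $w\in I^*$, write $cw=\sum\alpha_if_i$ and $c'w=\sum\beta_if_i$. Then $\sum(c'\alpha_i-c\beta_i)f_i=0$, so
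\[
c'\alpha_i-c\beta_i=c'\epsilon_i+c\epsilon_i'\quad\text{with }\epsilon_i,\epsilon_i'\in\m^k.
\]
As $c'$ is a nonzerodivisor modulo $c$, we get $\alpha_i\in(c)+\m^k$.
\end{proof}

\begin{theorem}\label{thm decomposition}
Let $(R,\m)$ be an excellent normal local ring. There is an integer $N\geq 0$ such that $\q^*=\q+(\m^\ell\q)^*$ for all $\ell\geq1$ and all parameter ideals $\q\subseteq\m^{\ell+N}$.
\end{theorem}

\begin{proof}
If $\dim R\leq1$, then $R$ is regular and there is nothing to prove. Otherwise take $c$ and $a$ as in Lemma \ref{lem HV}, and enlarge $a$ so that
\begin{equation}\label{eq AR}
\m^{j+a}:c\subseteq\m^j\quad\text{for all }j\geq0.
\end{equation}
Let $\mu$ be the number of generators of $\m$. Dividing the exponents of a monomial in these generators by $q$ shows that $\m^{(\ell+\mu)q}\subseteq(\m^\ell)^{[q]}$. We set $N=\mu+4a$ and $k=\ell+\mu+2a$.

Let $\q=(x_1,\ldots,x_t)\subseteq\m^{\ell+N}=\m^{k+2a}$ be a parameter ideal. By (F2), every relation on $x_1,\ldots,x_t$ has its coefficients in $\q^*$, and $\q^*\subseteq\q:c\subseteq\m^{k+a}$ by \eqref{eq AR}. So Lemma \ref{lem HV} applies. Given $w\in\q^*$, we may therefore subtract an element of $\q$ and assume that
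\[
cw=\sum\epsilon_ix_i\quad\text{with }\epsilon_i\in\m^k.
\]

We show that $w\in(\m^\ell\q)^*$. Fix $q$ and write $cw^q=\sum r_ix_i^q$. Computing $c^{q+1}w^q$ in two ways gives
\[
\sum(c^qr_i-c\epsilon_i^q)x_i^q=0.
\]
By (F2), $c^qr_i-c\epsilon_i^q\in(\q^{[q]})^*$. Multiplying by $c$ we obtain $c^{q+1}r_i\in\q^{[q]}+(\epsilon_i^q)\subseteq\m^{kq}$. Applying \eqref{eq AR} a total of $q+1$ times,
\[
r_i\in\m^{kq-a(q+1)}\subseteq\m^{(\ell+\mu)q}\subseteq(\m^\ell)^{[q]}.
\]
Hence $cw^q\in(\m^\ell\q)^{[q]}$ for all $q$. The other inclusion is clear.
\end{proof}

\begin{remark}
The ideal $(\m\q)^*$ is contained in the special part $\q^{*sp}$ of the tight closure. Huneke and Vraciu proved that $I^*=I+I^{*sp}$ in excellent normal local rings with perfect residue field \cite[Theorem 2.1]{HV}. Over imperfect residue fields this can fail for a parameter ideal \cite[Section 4]{Epstein}. By Theorem \ref{thm decomposition}, it cannot fail for one contained in $\m^{N+1}$.
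\end{remark}

\begin{corollary}\label{cor one pair}
Let $R$ and $N$ be as in Theorem \ref{thm decomposition}. Let $J$ be an ideal with $\m^\ell\subseteq J\subseteq\m$, and let $\q\subseteq\m^{\ell+N}$ be an $\m$-primary parameter ideal. Then $R$ is F-rational if and only if $(\q J)^*=\q^*J^*$.
\end{corollary}

\begin{proof}
If the equality holds, then
\[
\q^*=\q+(\m^\ell\q)^*\subseteq\q+\q^*J^*\subseteq\q+\m\q^*.
\]
By Nakayama's lemma $\q^*=\q$, and $R$ is F-rational by (F3). The converse is Lemma \ref{lem easy}.
\end{proof}

In particular, for any $\m$-primary parameter ideal $\q$ and any single sufficiently large $q$, the equality $(\q\q^{[q]})^*=\q^*(\q^{[q]})^*$ is equivalent to F-rationality. In \cite[Theorem 3.3]{DS} this equality is required for all $q$, in a ring that is also F-injective and F-rational on the punctured spectrum. How large $q$ must be does depend on the ring, even among two-dimensional double points.

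\begin{example}\label{ex not uniform}
Let $K$ be a field of odd characteristic, $A=K\ps{y,z}$, and $f=y^3+z^n$ with $n$ prime to $3$. Since $f$ is irreducible, $R=A[x]/(x^2-f)=A\oplus Ax$ is normal. We claim that if $I\subseteq A$ is a monomial ideal containing $z^m$, and $6m<n$, then
\begin{equation}\label{eq double point}
(IR)^*=I\oplus(I:y)x.
\end{equation}
Every nonzero element of $R$ has a nonzero multiple in $A$. So $g_0+g_1x\in(IR)^*$ if and only if $g_0\in I$ and there is $0\neq c\in A$ with $cg_1^qf^{(q-1)/2}\in I^{[q]}$ for $q\gg0$. The binomial expansion gives $f^{(q-1)/2}\in(y^q,z^{mq})$ for $q\gg0$, which proves the inclusion $\supseteq$.

For the other inclusion, discard the terms of $g_1$ that lie in $I:y$, and suppose that what remains is nonzero. Order monomials first by the exponent of $z$ and then by that of $y$, and let $y^iz^j$ be the least monomial of $g_1$. Then a fixed monomial times $y^{iq+3(q-1)/2}z^{jq}$ lies in $I^{[q]}$ for $q\gg0$. This forces $y^{i+1}z^j\in I$, a contradiction.

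Now let $\q=(y,z)R$ and $\q_s=(y^s,z^s)R$, where $s\geq1$ and $6(s+1)<n$. By \eqref{eq double point},
\[
\q^*=(x,y,z),\qquad \q_s^*=\q_s+(xy^{s-1}),\qquad (\q\q_s)^*=\q\q_s+x(y^s,y^{s-1}z,z^s).
\]
Thus $(\q\q_s)^*=\q^*\q_s^*$ for all these $s$, although $R$ is not F-rational. Letting $n$ grow, we see that $N$ cannot be bounded in terms of $p$, the dimension and the multiplicity.
\end{example}

We now drop the assumption that $R$ is normal. The first step is to move the relevant elements of the normalization into $R$ by choosing one parameter in the conductor.

\begin{proposition}\label{prop normalization}
Let $(R,\m)$ be a complete reduced local ring such that $(\q\q^{[p]})^*=\q^*(\q^{[p]})^*$ for every parameter ideal $\q$. Then $S$ is F-rational.
\end{proposition}

\begin{proof}
Let $T$ be a factor of $S$, let $h=\dim T$, and let $\phi\colon R\to T$ be the natural map. We prove by induction on $t$ that every ideal $\yy\subseteq T$ generated by $t$ parameters is tightly closed. For $t\leq1$ this holds because $T$ is normal. Let $t\geq2$. By induction and (F2), any $t$ parameters of $T$ form a regular sequence.

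We choose $x_1,\ldots,x_t\in\phi^{-1}(\yy)$, forming part of a system of parameters of both $R$ and $T$, such that
\[
x_1\in\cc\quad\text{and}\quad x_1,x_2\in\phi^{-1}(\tau(T)).
\]
This is possible by prime avoidance. Indeed, $x_i$ has to avoid finitely many primes of $R$, all of dimension at least $h-i+1$, and for $i=1$ these are minimal primes. The ideal $\cc$ lies in no minimal prime. Since $\phi$ is finite, the quotients of $R$ by $\phi^{-1}(\yy\cap\tau(T))$ and by $\phi^{-1}(\yy)$ have dimension at most $h-2$ and $h-t$, respectively. Put $\q=(x_1,\ldots,x_t)R$.

Suppose that $c,z_2,\ldots,z_t$ are parameters of $T$, that $c$ is a test element, and that $\zz=(z_2,\ldots,z_t)$. We claim that
\begin{equation}\label{eq peel}
((c^p)+\zz)^*=\zz+c^{p-1}((c)+\zz)^*.
\end{equation}
The inclusion $\supseteq$ is clear. If $w$ is in the left side, then $cw-c^pb\in\zz$ for some $b\in T$, so $w-c^{p-1}b\in\zz$. It follows that $c\cdot c^{(p-1)q}b^q\in(c^{pq})+\zz^{[q]}$ for all $q$. As $c$ is a nonzerodivisor modulo $\zz^{[q]}$, we get $cb^q\in(c^q)+\zz^{[q]}$, proving the claim.

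Applying \eqref{eq peel} first with $c=x_1$ and then with $c=x_2$, we find
\begin{equation}\label{eq peeled}
(\q^{[p]}T)^*=\q^{[p]}T+(x_1x_2)^{p-1}\bb^*,\quad\text{where }\bb=(x_1,x_2,x_3^p,\ldots,x_t^p)T.
\end{equation}
Let $w\in(x_1x_2)^{p-1}\bb^*$. Since $(x_1x_2)^{p-1}\bb\subseteq\q\q^{[p]}T$, we have $w\in(\q\q^{[p]}T)^*$. View $w$ as an element of $S$ whose other components are zero. Then $w\in x_1S\subseteq R$, so \eqref{eq contraction} and the hypothesis give
\[
w\in(\q\q^{[p]})^*=\q^*(\q^{[p]})^*\subseteq\m(\q^{[p]})^*.
\]
Projecting to $T$, we get $w\in\m(\q^{[p]}T)^*$. By \eqref{eq peeled} and Nakayama's lemma, $\q^{[p]}T$ is tightly closed.

The ideals $\q^{[p]}T\subseteq\yy$ are both generated by regular sequences of length $t$. Therefore
\[
(\q^{[p]}T:\yy)/\q^{[p]}T\cong\Ext^t_T(T/\yy,T)\cong T/\yy,
\]
and so $\yy=\q^{[p]}T:\delta$ for some $\delta\in T$. Hence $\yy$ is tightly closed.
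\end{proof}

The second step bounds the non-normal locus. If this locus is large, we can find three parameters that act on it as monomials in two variables. The binomial relation among these monomials then produces an element that violates the product formula.

\begin{proposition}\label{prop locus}
Let $(R,\m)$ be a complete reduced local ring such that $S$ is F-rational and $\dim S/R\geq2$. For every $r\geq2$ there is a parameter ideal $\q$ with $(\q^r)^*\neq(\q^*)^r$. For $r=p$, the same ideal also satisfies $(\q\q^{[p]})^*\neq\q^*(\q^{[p]})^*$.
\end{proposition}

\begin{proof}
Let $\p$ be a minimal prime of the module $S/R$ with $\dim R/\p\geq2$, and set
\[
R'=\{s\in S\mid bs\in R\text{ for some }b\in R\smallsetminus\p\},\qquad C=S/R',\qquad D=R'+\m S.
\]
Then $R'$ and $D$ are subrings of $S$, and $C$ is a nonzero $R$-module whose only associated prime is $\p$. By Nakayama's lemma, $D\neq S$.

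Write $S=S'\times S''$, where $S'$ is the product of the factors corresponding to the minimal primes contained in $\p$. The factors of $S'$ have dimension at least three, because $\p\supseteq\cc$ is not a minimal prime of $R$. Some element outside $\p$ kills $S''$, so $S''\subseteq R'$. We can therefore fix an element $s\in S'\smallsetminus D$.

\emph{Choice of $\q$.} Take $\gamma\in\cc\cap R^\circ$. By prime avoidance there are $u_0,v_0\in\m$ such that $\gamma,u_0,v_0$ is part of a system of parameters of $R$ and of each factor of $S'$, and $u_0,v_0$ is part of a system of parameters of $R/\p$. By Cohen's theorem, $R/\Ann C$ is finite over a power series subring $(A,\m_A)$ having $u_0,v_0$ among its variables. The module $C$ is torsion-free over $A$, so it embeds in a finite free $A$-module $G$. By the Artin--Rees lemma there is $j\geq1$ with $\m_A^jG\cap C\subseteq\m C$. Put $u=u_0^j$, $v=v_0^j$, and
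\[
x_1=u^r,\qquad x_2=u^{r-1}v+\gamma,\qquad x_3=v^r,\qquad \q=(x_1,x_2,x_3)R.
\]
The ideals $\q$ and $(\gamma,u_0,v_0)$ have the same radical. Hence $\q$ is a parameter ideal of $R$ and of each factor of $S'$. As $S'$ is F-rational, $x_1,x_2,x_3$ is a regular sequence in $S'$, and $\q S'$ and $\q^{[p]}S'$ are tightly closed.

\emph{The tight closures of $\q$ and $\q^{[p]}$.} Let $\nu\in\{1,p\}$ and $w\in(\q^{[\nu]})^*$, and let $w'$ be the component of $w$ in $S'$. We can write $w'=\sum s_ix_i^\nu$ with $s_i\in S'$. We claim that
\begin{equation}\label{eq coefficients}
s_1,s_2,s_3\in D.
\end{equation}
We have $w'\in R+S''\subseteq R'$, and $\gamma$ kills $C$. So the classes $\bar s_i\in C\subseteq G$ satisfy
\[
u^{r\nu}\bar s_1+u^{(r-1)\nu}v^\nu\bar s_2+v^{r\nu}\bar s_3=0.
\]
The three monomials are distinct and of the same degree in the regular sequence $u,v$ of $A$. Thus $\bar s_i\in(u,v)G\cap C\subseteq\m C$, which is \eqref{eq coefficients}.

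\emph{Failure of the formulas.} The element $\Delta=x_2^r-x_1^{r-1}x_3$ is a multiple of $\gamma$. Hence $s\Delta\in\q^rS\cap R\subseteq(\q^r)^*$. Suppose that $s\Delta\in(\q^*)^r$. Taking components in $S'$ and using \eqref{eq coefficients}, we get
\[
s(x_2^r-x_1^{r-1}x_3)=F(x_1,x_2,x_3),
\]
where $F$ is a form of degree $r$ with coefficients in $D\cap S'$. Comparing the coefficients of $x_2^r$, quasi-regularity gives $s\in D+\q S'\subseteq D$, a contradiction.

If $r=p$, then $x_1\Delta=x_1x_2^p-x_3x_1^p\in\q\q^{[p]}$, so $sx_1\Delta\in(\q\q^{[p]})^*$. If this element were in $\q^*(\q^{[p]})^*$, then by \eqref{eq coefficients} it would be the value of a form of degree $p+1$ with coefficients in $D\cap S'$. Comparing the coefficients of $x_1x_2^p$ would again give $s\in D$.
\end{proof}

\begin{lemma}\label{lem depth}
An excellent reduced local ring $R$ with $\depth R\geq3$ and $\dim S/R\leq1$ is normal.
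\end{lemma}

\begin{proof}
We may assume that $R$ is complete. Each factor of $S$ is normal of dimension at least $\depth R$, so $\depth_RS\geq2$. If $S/R$ were nonzero, it would have depth at least $\min\{\depth_RS,\depth R-1\}\geq2$, which exceeds its dimension.
\end{proof}

\begin{theorem}\label{thm main}
Let $(R,\m)$ be an excellent local ring, and consider the following conditions:
\begin{enumerate}
\item $R$ is F-rational;
\item $(\q_1\q_2)^*=\q_1^*\q_2^*$ for all parameter ideals $\q_1\subseteq\q_2$;
\item $(\q\q^{[p]})^*=\q^*(\q^{[p]})^*$ for all $\m$-primary parameter ideals $\q$;
\item $R$ is reduced, its normalization $S$ is F-rational, and $\dim S/R\leq1$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If $R$ is normal or $\depth R\geq3$, all four conditions are equivalent.
\end{theorem}

\begin{proof}
Lemma \ref{lem easy} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. Assume (3). By Lemma \ref{lem reduction}, $\widehat R$ is reduced and the equality in (3) holds for all its parameter ideals. Propositions \ref{prop normalization} and \ref{prop locus} show that $\widehat R$ satisfies (4), and therefore so does $R$. Finally, if (4) holds and $R$ is normal or has depth at least three, then $R=S$ by Lemma \ref{lem depth}, and (1) follows.
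\end{proof}

It was observed in \cite[Example 3.5]{DS} that the product formula for $\q$ and $\q^{[q]}$ holds in a node. The next example shows that there are exceptions in every higher dimension, and that the bounds in Theorem \ref{thm main} cannot be improved.

\begin{example}\label{ex depth two}
Let $R$ be an excellent reduced local ring. Suppose that $\p$ is a prime with $\p S\subseteq R$, that $R/\p$ is a field or a discrete valuation ring, and that $S/R$ is torsion-free over $R/\p$. We claim that for all ideals $I,J$,
\begin{equation}\label{eq contracted}
IJS\cap R=(IS\cap R)(JS\cap R).
\end{equation}
Write $I=(f)+I'$ and $J=(g)+J'$, where $I',J'\subseteq\p$ and each of $f,g$ is either zero or outside $\p$. Then
\[
IJS=fgS+(I'S)J+I(J'S).
\]
The last two summands lie in the right side of \eqref{eq contracted}, because $I'S$ and $J'S$ are contained in $R$. Also $fgS\cap R=fgR$ by torsion-freeness. This proves $\subseteq$, and the other inclusion is clear.

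If $S$ is regular, then \eqref{eq contraction} and \eqref{eq contracted} give $(IJ)^*=I^*J^*$ for all ideals $I,J$. For $d\geq2$ and a field $K$, this applies to the rings
\begin{gather*}
R_1=K\ps{y}+(z_1,\ldots,z_{d-1})^2\subseteq K\ps{y,z_1,\ldots,z_{d-1}},\\
R_2=K\ps{y,z_1,\ldots,z_{d-1},w_1,\ldots,w_{d-1}}/(z_iw_j\mid 1\leq i,j\leq d-1).
\end{gather*}
In both cases $S$ is regular, $R/\cc=K\ps{y}$, and $S/R$ is a nonzero free $K\ps{y}$-module. So both rings have dimension $d$, depth two, and a one-dimensional non-normal locus. The first is a domain. The second is a completed Stanley--Reisner ring, hence F-pure and F-injective. For $d=2$ both are hypersurfaces.
\end{example}

\section{Powers of ideals}

Squares of parameter ideals do not detect F-rationality \cite[Remark 4.4]{DS}. Squares of arbitrary ideals carry much more information. The idea is to hide the generators of a given ideal $I$ among the generators of an ideal $L$ whose tight closure is controlled by Lemma \ref{lem HV}, in such a way that $I$ reappears as the coefficient of one monomial in $L^n$.

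\begin{proposition}\label{prop powers}
Let $(R,\m)$ be an excellent normal local ring and $n\geq2$. If $(L^n)^*=(L^*)^n$ for all ideals $L$, then $R$ is weakly F-regular.
\end{proposition}

\begin{proof}
We may assume that $\dim R\geq2$. Let $c$ and $a$ be as in Lemma \ref{lem HV}. Let $I=(g_1,\ldots,g_r)$ with all $g_i\neq0$, and let $w\in I^*$.

Fix $k\geq1$. Choose $h\geq k+a$ such that $\m^h:g_i\subseteq\m^{k+a}$ for all $i$, and choose a regular sequence $u,v\in\m^h$. Put $M=(n-1)r$ and $m_j=u^{M-j}v^{M+j}$ for $|j|\leq M$, and define
\[
L=\bigl(m_i,\ g_im_{-(n-1)i}\mid 1\leq i\leq r\bigr).
\]
The $2r$ monomials that occur here are distinct and of the same degree in $u,v$. So if $\sum\alpha_im_i+\sum\beta_ig_im_{-(n-1)i}=0$, then $\alpha_i$ and $\beta_ig_i$ lie in $(u,v)\subseteq\m^h$. Hence $\alpha_i,\beta_i\in\m^{k+a}$, and Lemma \ref{lem HV} gives
\[
cL^*\subseteq((c)+\m^k)L.
\]

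Since $m_i^{n-1}m_{-(n-1)i}=m_0^n$, we have $Im_0^n\subseteq L^n$. Therefore $wm_0^n\in(L^n)^*=(L^*)^n$, and
\begin{equation}\label{eq power}
c^nwm_0^n\in((c^n)+\m^k)L^n.
\end{equation}
A product of $n$ generators of $L$ is a monomial of degree $2nM$ in $u,v$, multiplied by some of the $g_i$. If no $g_i$ occurs, the exponent of $v$ exceeds $nM$, and the monomial is not $m_0^n=u^{nM}v^{nM}$. Thus $L^n$ is contained in the ideal generated by $Im_0^n$ and the other monomials of degree $2nM$. Comparing the coefficients of $m_0^n$ in \eqref{eq power}, we obtain
\[
c^nw\in((c^n)+\m^k)I+(u,v)\subseteq c^nI+\m^k.
\]
As $c$ does not depend on $k$, Krull's intersection theorem gives $c^nw\in c^nI$. Hence $w\in I$.
\end{proof}

\begin{theorem}\label{thm powers}
Let $(R,\m)$ be an excellent local ring, fix $n\geq2$, and consider the following conditions:
\begin{enumerate}
\item $R$ is weakly F-regular;
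\item $(IJ)^*=I^*J^*$ for all ideals $I,J$;
\item $(I^n)^*=(I^*)^n$ for all $\m$-primary ideals $I$;
\item $R$ is reduced, its normalization $S$ is weakly F-regular, and $\dim S/R\leq1$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If $R$ is normal or $\depth R\geq3$, all four conditions are equivalent.
\end{theorem}

\begin{proof}
The first two implications are clear, and the last assertion follows from the implications and Lemma \ref{lem depth}. Assume (3). By Lemma \ref{lem reduction} we may suppose that $R$ is complete and reduced, and that $(I^n)^*=(I^*)^n$ for all ideals $I$.

Let $T$ be a factor of $S$, let $L$ be an ideal of $T$, and take $\gamma\in\cc\cap R^\circ$. Then $\gamma L$ is an ideal of both $S$ and $R$. Since $T$ is normal, the tight closure of $\gamma L$ in $S$ is $\gamma L^*$. This is contained in $R$, so by \eqref{eq contraction} it is also the tight closure of $\gamma L$ in $R$. In the same way, the tight closure of $(\gamma L)^n$ in $R$ is $\gamma^n(L^n)^*$. The hypothesis for $I=\gamma L$ now reads $\gamma^n(L^n)^*=\gamma^n(L^*)^n$, and we can cancel $\gamma^n$ in $T$.

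By Proposition \ref{prop powers}, $T$ is weakly F-regular. So $S$ is weakly F-regular, and in particular F-rational. Proposition \ref{prop locus} with $r=n$ gives $\dim S/R\leq1$.
\end{proof}

For F-injective normal rings, the equivalence of (1) and (2) is \cite[Corollary 3.11]{DS}, which rests on the theorem of Brenner, Huneke, Mukundan and Verma. Example \ref{ex depth two} shows that the bounds in Theorem \ref{thm powers} are optimal as well.

\section{Concluding remarks and a question}

\begin{remark}
Theorem \ref{thm powers} answers \cite[Question 4.3]{DS} in the negative. There are two-dimensional excellent F-rational local rings that are not weakly F-regular; see \cite{Watanabe}, or localize the ring in \cite[Example 4.2]{DS} at its homogeneous maximal ideal. Such a ring is F-injective and analytically normal, and it must contain an $\m$-primary ideal $I$ with $(I^2)^*\neq(I^*)^2$. Thus the full statement of Theorem \ref{thm LC} does have a tight closure analogue, in every dimension and over every residue field, with weak F-regularity in the place of rationality.
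\end{remark}

\begin{remark}
Condition (2) of Theorem \ref{thm main} imposes nothing on the local rings of the normalization beyond F-rationality. Let $T$ be any excellent F-rational local ring of positive dimension, with residue field $K$, and let $R=T\times_KT$. Then $S=T\times T$ and $\m S\subseteq R$, and parameter ideals of $R$ extend to parameter ideals of each factor. Lemma \ref{lem easy}, together with \eqref{eq contraction} and \eqref{eq contracted}, shows that $R$ satisfies (2).
\end{remark}

For non-normal rings of depth at most two, we have proved only necessary conditions and given families of examples. The necessary conditions are not sufficient. The ring $K\ps{t^2,t^5}$ satisfies condition (4) of Theorem \ref{thm main}, but $t^5\in(\q^2)^*\smallsetminus(\q^*)^2$ for $\q=(t^2)$. We leave the remaining case open.

\begin{question}
Among the non-normal rings that satisfy condition (4) of Theorem \ref{thm main}, which ones satisfy $(\q_1\q_2)^*=\q_1^*\q_2^*$ for all parameter ideals $\q_1\subseteq\q_2$?
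\end{question}

\end{document}
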